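# Massively Parallel Maximum Coverage by Batched Random Greedy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bui and Vu proved that, for $k=\Omega(m)$, maximum $k$-coverage has a $(1-1/e-\varepsilon)$-approximation on $m$ machines with $\tilde O(n)$ memory each, in $O(\varepsilon^{-3}\log m\,(\log\frac1\varepsilon+\log m))$ rounds. We give a short, self-contained proof that also lowers the number of rounds to $O(\varepsilon^{-2})$. The algorithm repeats one step: list the $k$ sets with the most uncovered elements, and take a fixed number of them at random. The analysis is the usual greedy recurrence plus one telescoping error term.

## 1. Introduction

We are given sets $S_1,\dots,S_m\subseteq[n]$ and an integer $1\le k\le m$. Let $\mathrm{OPT}$ be the largest number of elements covered by $k$ of the sets.

We use the massively parallel model of Bui and Vu [8]. There are $m=O(n)$ machines, and machine $j$ initially holds $S_j$. The machines exchange messages in synchronous rounds. Each may store $\tilde O(n)$ bits and receive $\tilde O(n)$ bits per round. Our algorithm also obeys this bound on the bits it sends.

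**Theorem A (Bui and Vu [8, Theorem 1]).** *If $k=\Omega(m)$, there is an algorithm in this model that, with probability $1-1/\mathrm{poly}(m)$, finds $k$ sets covering at least $(1-1/e-\varepsilon)\mathrm{OPT}$ elements in $O(\varepsilon^{-3}\log m\,(\log\frac1\varepsilon+\log m))$ rounds.*

We prove the following stronger statement.

**Theorem 1.** *Fix a constant $c>0$. For all $1\le k\le m$ and $\varepsilon>0$, there is an algorithm that, with probability at least $1-m^{-c}$, finds $k$ sets covering at least $(1-1/e-\varepsilon)\mathrm{OPT}$ elements. It takes at most*
$$4\left\lceil\frac2\varepsilon\right\rceil\left\lceil\frac{2m}{\varepsilon k}\right\rceil$$
*rounds. In each round, each machine stores, sends and receives $O((n+m\log n)\log m)=\tilde O(n)$ bits, independently of $\varepsilon$.*

For $k=\Omega(m)$ this is $O(\varepsilon^{-2})$ rounds, so Theorem A follows.

### Previous results

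Theorem A is the best bound we know to have been stated for this setting. Its proof has five parts:

1. Rewrite the coverage linear program as a packing program.
2. Solve it by multiplicative weights with a finite-precision oracle, for each guess of $\mathrm{OPT}$.
3. Round the fractional solution.
4. Remove surplus sets using parallel prefix.
5. Apply a universe-subsampling theorem to remove a factor $\log n$.

Earlier, Assadi and Khanna [1] obtained $O(\varepsilon^{-1}\log m)$ rounds for every $k$, but with $2^{O(1/\varepsilon)}\tilde O(n)$ memory per machine (see [8] for this choice of parameters). Algorithms with polylogarithmically many rounds for every $k$ are also known in MapReduce [11] and on the PRAM [6].

Another route is to simulate a parallel algorithm for monotone submodular maximization. In the value-oracle model, $O(\varepsilon^{-2}\log m)$ adaptive rounds suffice for every $k$ [2, 9, 12, 13]. The simplest algorithms of this kind that we know are the parallel greedy of Chekuri and Quanrud [9] and adaptive sequencing [3, 10]. Both have an outer loop that lowers a threshold, an inner loop that filters candidates, and a search for a step size or prefix length. Both need a separate argument that the candidate set shrinks geometrically. To obtain Theorem A from them, one must also implement their queries within the memory bound.

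### What is new

Our algorithm has one loop and a fixed batch size. It uses no linear program, rounding, thresholds, filtering, step-size search or estimate of $\mathrm{OPT}$. The only probabilistic tool in the proof is Markov's inequality. In exchange, and like Theorem A, our bound is strong only when $m/k$ is small.

With batch size one, the algorithm is essentially the Random Greedy of Buchbinder, Feldman, Naor and Schwartz [7]. The recurrence in its analysis goes back to Nemhauser, Wolsey and Fisher [14]. Random batches are a standard tool in parallel covering and submodular maximization [4, 5]. So is the principle that a batch either gains much or lowers many marginal gains.

The new ingredient is Lemma 2, which charges all losses from batching to one decreasing potential: the sum of the marginal gains, each capped at $\mathrm{OPT}/k$. To our knowledge, the resulting $O(\varepsilon^{-2})$ round bound is also new. Section 2 contains the whole proof.

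## 2. Proof of Theorem 1

Assume $m\ge2$, $\mathrm{OPT}>0$ and $\varepsilon<1-1/e$, since otherwise any $k$ sets will do.

### 2.1 The algorithm

> **One run with batch size $b$.** Start with $C=\emptyset$. Repeat the following *batch* until $k$ draws have been made, cutting the last batch short if necessary.
>
> 1. Let $X\subseteq[m]$ consist of the $k$ indices $j$ with the largest $|S_j\setminus C|$, breaking ties by index.
> 2. Draw $b$ indices from $X$, independently and uniformly, and add the elements of their sets to $C$.
>
> Output the sets drawn.

An index may be drawn more than once. In that case we pad the output with arbitrary sets to get exactly $k$, which cannot reduce the coverage.

### 2.2 Expected coverage

For $0\le t\le k$, let $C_t$ be the union of the first $t$ sets drawn, and let $r_t=\mathrm{OPT}-|C_t|\ge0$. Define
$$g_t(j)=|S_j\setminus C_t|,\qquad h_t(j)=\min\Big\{g_t(j),\frac{\mathrm{OPT}}k\Big\},\qquad \Phi_t=\sum_{j=1}^m h_t(j).$$
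All three are nonnegative and nonincreasing in $t$, and $\Phi_0\le\frac mk\mathrm{OPT}$.

Let $X^*$ be the set of $k$ indices of an optimal solution. Its sets cover at least $r_t$ elements outside $C_t$, so
$$\sum_{j\in X^*}g_t(j)\ge r_t.\tag{1}$$
The next lemma says that an out-of-date list also satisfies (1), up to the drop in $\Phi$ since the list was made.

**Lemma 2.** *Let $s\le t$, and let $X$ consist of $k$ indices with the largest values of $g_s$. Then*
$$\sum_{j\in X}g_t(j)\ \ge\ r_t-(\Phi_s-\Phi_t).$$

*Proof.* Put $w(j)=g_t(j)+h_s(j)-h_t(j)$. Since $\sum_{j\in X}(h_s(j)-h_t(j))\le\Phi_s-\Phi_t$, it suffices to show that $\sum_{j\in X}w(j)\ge r_t$.

From $h_t\le h_s$ we get $w\ge g_t$, and from $h_t\le g_t$ we get $w\ge h_s$. Let $\theta=\min_{j\in X}g_s(j)$.

If $\theta\ge\mathrm{OPT}/k$, then $w(j)\ge h_s(j)=\mathrm{OPT}/k$ for all $j\in X$. Hence $\sum_{j\in X}w(j)\ge\mathrm{OPT}\ge r_t$.

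If $\theta<\mathrm{OPT}/k$, then for all $j\in X$ and $i\notin X$,
$$w(j)\ge h_s(j)\ge\theta\ge g_s(i)\ge g_t(i).$$
Since $|X\setminus X^*|=|X^*\setminus X|$, it follows that
$$\sum_{j\in X}w(j)\ \ge\sum_{j\in X\cap X^*}g_t(j)+\sum_{i\in X^*\setminus X}g_t(i)\ \ge\ r_t,$$
where the last step is (1). ∎

**Lemma 3.** *A run with batch size $b$ satisfies*
$$\mathbb E[r_k]\le\Big(\frac1e+\frac{(b-1)m}{k^2}\Big)\mathrm{OPT}.$$

*Proof.* Let $0\le t<k$. Given the first $t$ draws, draw $t+1$ is uniform on the list $X$ made after $s(t)=b\lfloor t/b\rfloor$ draws. Its expected gain is therefore $\frac1k\sum_{j\in X}g_t(j)$, and Lemma 2 gives
$$\mathbb E[r_{t+1}]\le\Big(1-\frac1k\Big)\mathbb E[r_t]+\frac1k\,\mathbb E\big[\Phi_{s(t)}-\Phi_t\big].$$
The error terms are nonnegative and $r_0=\mathrm{OPT}$, so iterating gives
$$\mathbb E[r_k]\le\frac{\mathrm{OPT}}e+\frac1k\,\mathbb E\sum_{t=0}^{k-1}\big(\Phi_{s(t)}-\Phi_t\big).$$
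Group the sum by batches. In each batch the first term is zero, and each of the at most $b-1$ others is at most the drop in $\Phi$ over that batch. These drops telescope to at most $\Phi_0$. So the sum is at most $(b-1)\Phi_0\le(b-1)\frac mk\mathrm{OPT}$. ∎

Now set $b=\lceil\varepsilon k^2/(2m)\rceil$. A run then has $\lceil k/b\rceil\le\lceil 2m/(\varepsilon k)\rceil$ batches, and
$$\mathbb E[r_k]\le(1/e+\varepsilon/2)\,\mathrm{OPT}.\tag{2}$$

### 2.3 Four rounds per batch

Fix a partition of $[n]$ into blocks $U_1,\dots,U_m$ of size at most $\lceil n/m\rceil$. Every machine knows $C$ at the start of a batch. The following rounds carry out the batch and restore this invariant. The last two are the standard reduce-scatter and all-gather operations.

1. Each machine $j$ sends the number $|S_j\setminus C|$ to machine 1.
2. Machine 1 forms $X$, makes and records the draws, and notifies the machines drawn.
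3. Each drawn machine $j$ sends $S_j\cap U_p$ to machine $p$, for every $p$.
4. Each machine $p$ computes the new $C\cap U_p$ and sends it to all machines.

In each round, a machine sends at most $m$ messages and receives at most $m$. Encoding subsets of a block as bit vectors, each message has $O(n/m+\log n)$ bits. So a run needs $O(n+m\log n)$ bits per machine. At its end, machine 1 knows the chosen sets and $|C_k|$.

### 2.4 High probability

By (2) and Markov's inequality,
$$\Pr\big[r_k>(1/e+\varepsilon)\mathrm{OPT}\big]\le\frac{1/e+\varepsilon/2}{1/e+\varepsilon}\le1-\frac\varepsilon2,$$
where we used $1/e+\varepsilon\le1$.

Perform $L=\lceil c\ln m\rceil$ independent runs in parallel, and do this $\lceil2/\varepsilon\rceil$ times in succession. Machine 1 keeps the output of the run with the largest $|C_k|$. The probability that every run has $|C_k|<(1-1/e-\varepsilon)\mathrm{OPT}$ is at most
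$$(1-\varepsilon/2)^{2L/\varepsilon}\le e^{-L}\le m^{-c}.$$
This takes at most $4\lceil2/\varepsilon\rceil\lceil2m/(\varepsilon k)\rceil$ rounds and $O(L(n+m\log n))$ bits per machine. Theorem 1, and with it Theorem A, is proved. ∎

## 3. Further consequences

Nothing in this section is needed for Theorem 1.

**Bounded frequency.** Suppose every element lies in at most $f$ sets, where $f$ is known. For this case, Bui and Vu obtain $O(f^3\varepsilon^{-6}\log^2(kf/\varepsilon))$ rounds for every $k$. Our algorithm improves this as well.

**Proposition 4.** *In this case, Theorem 1 also holds with the round bound $4\lceil2/\varepsilon\rceil\lceil2f/\varepsilon\rceil=O(f/\varepsilon^2)$.*

*Proof.* Let $\delta=\varepsilon/2$ and $b=\lceil\delta k/f\rceil$, so that a run has at most $\lceil2f/\varepsilon\rceil$ batches. Fix $t$, and condition on the first $s=s(t)$ draws, which determine the list $X$.

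One draw covers a given element with probability at most $f/k$. So the next $t-s\le b-1$ draws cover it with probability at most $\delta$. The conditional expected gain of draw $t+1$ is therefore at least
$$\frac{1-\delta}k\sum_{j\in X}g_s(j)\ \ge\ \frac{1-\delta}k\,r_s,$$
by (1) and the choice of $X$. Since $r_s\ge r_t$, we get $\mathbb E[r_{t+1}]\le(1-\frac{1-\delta}k)\mathbb E[r_t]$. Hence
$$\mathbb E[r_k]\le e^{-1+\delta}\,\mathrm{OPT}\le(1/e+\delta)\,\mathrm{OPT}.$$
This is (2), and Sections 2.3 and 2.4 apply unchanged. ∎

**Submodular objectives.** Lemmas 2 and 3 use only inequality (1) and the fact that marginal gains are nonnegative and nonincreasing. Both hold for every monotone submodular function $F$ on $m$ items with $F(\emptyset)=0$. Thus one run with $b=\lceil\varepsilon k^2/m\rceil$ gives a $(1-1/e-\varepsilon)$-approximation to $\max_{|A|\le k}F(A)$ in expectation. It uses at most $\lceil m/(\varepsilon k)\rceil$ adaptive rounds of $m+1$ value queries each.

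**Consistency with the known lower bound.** A remark in [8], citing [1], says that one factor of $\log m$ in the number of rounds is necessary. The lower bound of [1] does not apply here. It concerns protocols that communicate through a single coordinator, which ours does not. It also rules out all constant-factor approximations, so its hard instances cannot have $k=\Omega(m)$: a uniformly random choice of $k$ sets already covers at least $\frac km\mathrm{OPT}$ elements in expectation.

## References

1. S. Assadi and S. Khanna. Tight bounds on the round complexity of the distributed maximum coverage problem. SODA 2018. arXiv:1801.02793.
2. E. Balkanski, A. Rubinstein and Y. Singer. An exponential speedup in parallel running time for submodular maximization without loss in approximation. SODA 2019. arXiv:1804.06355.
3. E. Balkanski, A. Rubinstein and Y. Singer. An optimal approximation for submodular maximization under a matroid constraint in the adaptive complexity model. STOC 2019. arXiv:1811.03093.
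4. E. Balkanski and Y. Singer. The adaptive complexity of maximizing a submodular function. STOC 2018.
5. B. Berger, J. Rompel and P. W. Shor. Efficient NC algorithms for set cover with applications to learning and geometry. *Journal of Computer and System Sciences* 49, 1994.
6. G. E. Blelloch, R. Peng and K. Tangwongsan. Linear-work greedy parallel approximate set cover and variants. SPAA 2011.
7. N. Buchbinder, M. Feldman, J. Naor and R. Schwartz. Submodular maximization with cardinality constraints. SODA 2014.
8. T. Bui and H. T. Vu. Massively parallel maximum coverage revisited. SOFSEM 2025. arXiv:2411.11277.
9. C. Chekuri and K. Quanrud. Submodular function maximization in parallel via the multilinear relaxation. SODA 2019. arXiv:1807.08678.
10. Y. Chen, T. Dey and A. Kuhnle. Best of both worlds: Practical and theoretically optimal submodular maximization in parallel. NeurIPS 2021. arXiv:2111.07917.
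11. F. Chierichetti, R. Kumar and A. Tomkins. Max-cover in Map-Reduce. WWW 2010.
12. A. Ene and H. L. Nguyen. Submodular maximization with nearly-optimal approximation and adaptivity in nearly-linear time. SODA 2019. arXiv:1804.05379.
13. M. Fahrbach, V. Mirrokni and M. Zadimoghaddam. Submodular maximization with nearly optimal approximation, adaptivity and query complexity. SODA 2019.
14. G. L. Nemhauser, L. A. Wolsey and M. L. Fisher. An analysis of approximations for maximizing submodular set functions I. *Mathematical Programming* 14, 1978.
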